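\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[A TWO-POINT PROOF OF A LIOUVILLE-TYPE THEOREM]{A TWO-POINT PROOF OF A LIOUVILLE-TYPE THEOREM FOR QUASILINEAR ELLIPTIC EQUATIONS WITH NONLINEAR GRADIENT TERMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the Liouville-type theorem of Chang, Hu and Zhang for positive weak solutions of
\[
-\Delta_m u=u^q|\nabla u|^p\ \ \ \mathrm{in}\ \R^N,
\]
where $N\geq2$, $m>1$, $0\leq p<m$ and $q\geq0$. We maximize a H\"older quotient of a power of $u$ and combine the equation at the two maximizing points, with weights that make the source term cancel. The equation is never differentiated, and neither the Bochner formula nor a Keller--Osserman estimate is needed. The proof covers the whole range of their theorem, with $N-1$ in place of $N$ in the bounds on the exponents.
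\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give an elementary proof of a Liouville-type theorem for the equation
\begin{equation}\label{1.1}
-\Delta_m u=u^q|\nabla u|^p\ \ \ \mathrm{in}\ \R^N,
\end{equation}
where $\Delta_mu=\mathrm{div}(|\nabla u|^{m-2}\nabla u)$, $m>1$ and $p,q\geq0$. A weak solution is a function $u\in W^{1,m}_{\rm loc}\cap L^\infty_{\rm loc}$ which satisfies \eqref{1.1} in the sense of distributions. Throughout, we write
\[
Q=p+q-m+1.
\]
We first recall the earlier work, according to the form of the nonlinearity.

In the case without gradient terms, $p=0$, \eqref{1.1} is the Lane--Emden equation. Gidas and Spruck \cite{GS} for $m=2$, and Serrin and Zou \cite{SZ} for $1<m<N$, showed that it has no positive solution below the Sobolev exponent. In the case of a pure gradient term, $q=0$, Lions \cite{L} proved that classical solutions are constant when $m=2$ and $p>1$.

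In the case of mixed terms, Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} studied $m=2$, $p<2$, and Bidaut-V\'eron \cite{BV} studied $p\geq m$. For $m>1$ and $p<m$, Chang, Hu and Zhang \cite[Theorem 1.1]{CHZ} proved that positive solutions are constant if
\begin{equation}\label{1.2}
q\geq1,\ \ 0<Q<\frac{4(m-1)}{N},\quad\text{or}\quad 0\leq q<1,\ \ 0<Q<\frac{(m-1)(q+1)^2}{qN}.
\end{equation}
They use the Bernstein method: a differential inequality for $|\nabla u^{1/\beta}|^2$ is derived from the Bochner formula and then fed into a Keller--Osserman estimate. Bhakta, Biswas and Filippucci \cite{BBF} extended this proof to sums of two such operators. He, Hu and Wang \cite{HHW} reached the range $Q<4(m-1)/(N-1)$ by Moser iteration, and Lu \cite{Lu} obtained larger ranges for $m=2$. Recently, Wu, Yan and Zhu \cite{WYZ} constructed a more elaborate auxiliary function for the Bernstein method. For $1<m<N$, they cover all $p\geq m-1$, and $0<p<m-1$ with $Q<\frac{(m-1)(m-p)^2}{(N-m)(m-1-p)}$. Each of these proofs of the theorem of \cite{CHZ}, or of a part of it, differentiates the equation.

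We shall prove the following statement without doing so.

\begin{thm}\label{thm:1.1}
Let $N\geq2$, $m>1$, $0\leq p<m$, $q\geq0$ and $Q>0$. Suppose that either

$\mathrm{(i)}$ $q\geq1$ and $Q<\frac{4(m-1)}{N-1}$, or

$\mathrm{(ii)}$ $0\leq q<1$ and $Q<\frac{(m-1)(q+1)^2}{q(N-1)}$, with no upper bound on $Q$ when $q=0$.

\noindent Then every positive weak solution of \eqref{1.1} is constant.
\end{thm}

\begin{rem}
$\mathrm{(i)}$ These conditions are weaker than \eqref{1.2}, so Theorem \ref{thm:1.1} contains \cite[Theorem 1.1]{CHZ}. In view of \cite{HHW,WYZ}, we claim novelty for the proof and not for the range. The local gradient estimate and the other results of \cite{CHZ} are neither used nor reproved.

$\mathrm{(ii)}$ No bound on $u$ at infinity is assumed. Local boundedness, however, must be part of the notion of solution: $u=4/|x|\in W^{1,2}_{\rm loc}(\R^5)$ solves $-\Delta u=|\nabla u|^{3/2}$.
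\end{rem}

We maximize a localized H\"older quotient of $v=u^{1/\beta}$ over pairs of points $(x,y)$, and use the equation in two ways.

First, the equation at $y$ alone bounds $v(x)/v(y)$ and $|x-y|$. This makes the cut-off function negligible and takes the place of any growth assumption.

Second, at the maximum the two gradients are almost equal, so the source terms at $x$ and $y$ differ essentially by a factor $\lambda^2=(v(x)/v(y))^s$. In the second derivative test we move $y$ at $\lambda$ times the speed of $x$. The source terms then cancel, and what remains contradicts the Cauchy--Schwarz inequality.

Several ingredients are borrowed. The substitution $u=v^\beta$ comes from \cite{BGV,CHZ}, and \eqref{2.1} below is the discriminant condition of \cite{CHZ} with $N-1$ for $N$. Doubling the variables with a H\"older modulus, and moving the two points in opposite directions along the line joining them, is the method of Ishii and Lions \cite{IL}. It has been applied to Liouville-type theorems in \cite{BQT}, for nonlocal equations, and in \cite{BBF}, for bounded solutions of \eqref{1.1} with $p>m$. Two-point versions of the Bernstein method go back to Barles \cite{Ba}, and unequal weights at the two points were used for coercive Hamiltonians by Capuzzo Dolcetta, Leoni and Porretta \cite{CLP}. We have not found the two steps above in earlier work on \eqref{1.1}.

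The rest of the paper consists of Section 2, which states two preliminary lemmas and then proves Theorem \ref{thm:1.1}.

\section{Liouville-type theorem}

\subsection{Preliminaries}
The only result that we quote is the standard interior regularity, on which the Bernstein proofs also rely. Its first assertion is due to DiBenedetto \cite{D} and Tolksdorf \cite{T}. The second is classical, since the equation is uniformly elliptic with smooth data near a point where $\nabla u\neq0$; see \cite[Chapter 4]{LU}.

\begin{lem}\label{lem2.1}
Let $0\leq p<m$ and $q\geq0$. A positive weak solution $u$ of \eqref{1.1} belongs to $C^1(\R^N)$. On the open set $\{\nabla u\neq0\}$ it is of class $C^2$ and solves \eqref{1.1} pointwise.
\end{lem}

The upper bounds on $Q$ enter only through the next lemma.

\begin{lem}\label{lem2.2}
Under the assumptions of Theorem \ref{thm:1.1}, there exist $s>q$ and $\alpha\in(0,1)$ such that, with $K=\alpha(m-1)(s-q)/Q$,
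\[
(N-1)\big(A^{s/2}-1\big)^2\leq K(A-1)\big(A^s-A^{-1}\big)\ \ \ \text{for all}\ A\geq1.
\]
\end{lem}

\begin{proof}
Choose $s>q$ with
\begin{equation}\label{2.1}
(N-1)Q<4(m-1)\Big(1-\frac qs\Big)\Big(1+\frac1s\Big).
\end{equation}
If $q\geq1$, take $s$ large. If $q=0$, take $s$ small. If $0<q<1$, take $s=2q/(1-q)$, for which the right side equals $(m-1)(q+1)^2/q$. By \eqref{2.1}, $N-1\leq4K(s+1)/s^2$ for all $\alpha$ close to $1$. The Cauchy--Schwarz inequality gives
\[
\frac4{s^2}\big(A^{s/2}-1\big)^2=\Big(\int_1^At^{\frac s2-1}\,dt\Big)^2
\leq\int_1^At^s\,dt\int_1^A\frac{dt}{t^2}=\frac{(A-1)(A^s-A^{-1})}{s+1},
\]
and the lemma follows.
\end{proof}

\subsection{The two-point argument}

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
Suppose that $u$ is not constant, and fix $s,\alpha,K$ as in Lemma \ref{lem2.2}. Below, $R$ is large, $C$ denotes positive constants independent of $R$, and $O(R^{-1})$ denotes quantities bounded by $C/R$.

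\medskip
\textbf{Step 1.} Change of the unknown.

At a point where $\nabla w\neq0$, set
\begin{equation}\label{2.2}
\LL w=|\nabla w|^{2-m}\Delta_mw=(m-1)D^2w(e_1,e_1)+\sum_{i=2}^ND^2w(e_i,e_i),
\end{equation}
where $(e_i)$ is any orthonormal basis with $e_1=\nabla w/|\nabla w|$. Let $u=v^\beta$ with $\beta=1+(s-q)/Q$. Then
\[
\beta q+(\beta-1)(p-m+1)=s,\qquad s+p-m+1=\beta Q,\qquad K=\alpha(m-1)(\beta-1).
\]
By the chain rule, $\LL u=\beta v^{\beta-1}\big[\LL v+(m-1)(\beta-1)|\nabla v|^2/v\big]$. Hence, on the set $\{\nabla v\neq0\}$, equation \eqref{1.1} becomes
\begin{equation}\label{2.3}
-\LL v=(m-1)(\beta-1)\frac{|\nabla v|^2}{v}+\beta^{p-m+1}v^s|\nabla v|^{p-m+2}.
\end{equation}

\medskip
\textbf{Step 2.} The maximum of a H\"older quotient.

Let $\eta(x)=1-|x|^2/R^2$ and $k=\alpha+\frac{m-p}{\beta Q}>0$. Consider
\[
\Phi(x,y)=\eta(x)^k\,\frac{v(x)-v(y)}{|x-y|^\alpha},\qquad |x|\leq R,\ \ y\in\R^N.
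\]
Since $v\in C^1$ and $\alpha<1$, $\Phi$ extends continuously by $0$ to the diagonal. Since $v>0$, its positive part tends to $0$ as $|y|\to\infty$, uniformly in $x$. Since $v$ is not constant, $M:=\sup\Phi\geq1/C$. Thus $M$ is attained at a pair $(x,y)$ with $|x|<R$ and $x\neq y$. Fix such a pair and put
\[
r=|x-y|,\qquad e=\frac{x-y}{r},\qquad h=v(x)-v(y)>0,\qquad A=\frac{v(x)}{v(y)}>1.
\]
For small $\xi,\zeta\in\R^N$, maximality means that
\begin{equation}\label{2.4}
v(x+r\xi)-v(y+r\zeta)\leq h\,|e+\xi-\zeta|^\alpha\,\omega(\xi),\qquad
\omega(\xi)=\Big(\frac{\eta(x+r\xi)}{\eta(x)}\Big)^{-k},
\end{equation}
with equality at $\xi=\zeta=0$. At $z=0$, the function $|e+z|^\alpha$ has gradient $\alpha e$ and Hessian form $\alpha H$, where
\[
H(z)=|z|^2-(2-\alpha)\langle e,z\rangle^2.
\]
Fix an orthonormal basis $(e_i)$ with $e_1=e$. Then $H(e_1)=-(1-\alpha)$, and $H(e_i)=1$ for $i\geq2$.

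\medskip
\textbf{Step 3.} The equation at $y$.

Take $\xi=0$ in \eqref{2.4}. The first derivative test gives $\nabla v(y)=\alpha he/r\neq0$. So $v$ is $C^2$ near $y$, and \eqref{2.3} reads
\begin{equation}\label{2.5}
-\frac{r^2}{\alpha h}\LL v(y)=K(A-1)+T,\qquad T:=(\alpha\beta h)^{p-m+1}r^{m-p}v(y)^s>0.
\end{equation}
The second derivative test gives $-r^2D^2v(y)(e_i,e_i)\leq\alpha hH(e_i)$. Summing as in \eqref{2.2}, we get
\[
K(A-1)+T\leq N-1.
\]
Therefore $A\leq C$, $T\leq C$ and $v(y)=h/(A-1)\geq h/C$. The last two bounds yield $h^{\beta Q}r^{m-p}\leq C$, that is, $hr^{k-\alpha}\leq C$. Since $h=Mr^\alpha\eta(x)^{-k}$ and $M\geq1/C$, we conclude that
\[
r\leq C\eta(x).
\]
Now $|x|<R$, $\eta(x)\leq1$ and
\[
\frac{\eta(x+r\xi)}{\eta(x)}=1-\frac{2r\langle x,\xi\rangle+r^2|\xi|^2}{R^2\eta(x)},
\]
so that
\begin{equation}\label{2.6}
|\nabla\omega(0)|+|D^2\omega(0)|=O(R^{-1}).
\end{equation}

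\medskip
\textbf{Step 4.} The equation at both points.

By \eqref{2.4} and \eqref{2.6}, $\nabla v(x)=\frac{\alpha h}{r}\big(e+O(R^{-1})\big)\neq0$. So $v$ is $C^2$ near $x$ as well. Put $\lambda=A^{s/2}$, so that $1<\lambda\leq C$. Since $v(x)=Av(y)$ and $A,T$ are bounded, \eqref{2.3} gives
\begin{equation}\label{2.7}
-\frac{r^2}{\alpha h}\LL v(x)=K\,\frac{A-1}{A}+\lambda^2T+O(R^{-1}).
\end{equation}
The second derivative test in \eqref{2.4}, together with \eqref{2.6}, shows that for all $\xi,\zeta\in\R^N$,
\[
\frac{r^2}{\alpha h}\big[D^2v(x)(\xi,\xi)-D^2v(y)(\zeta,\zeta)\big]\leq H(\xi-\zeta)+\frac CR\big(|\xi|^2+|\zeta|^2\big).
\]
Rotate $(e_i)$ into an orthonormal basis $(e_i')$ with $e_1'=\nabla v(x)/|\nabla v(x)|$ and $e_i'=e_i+O(R^{-1})$. Apply the last inequality to $(\xi,\zeta)=(e_1',-\lambda e_1)$ with weight $m-1$, and to $(\xi,\zeta)=(e_i',\lambda e_i)$, $i\geq2$, with weight $1$. By \eqref{2.2}, the sum is
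\[
\frac{r^2}{\alpha h}\big[\LL v(x)-\lambda^2\LL v(y)\big]\leq(N-1)(\lambda-1)^2-(m-1)(1-\alpha)(\lambda+1)^2+O(R^{-1}).
\]
When \eqref{2.5} and \eqref{2.7} are inserted on the left, the terms $\lambda^2T$ cancel, and we are left with
\[
K(A-1)\big(\lambda^2-A^{-1}\big)+(m-1)(1-\alpha)(\lambda+1)^2\leq(N-1)(\lambda-1)^2+O(R^{-1}).
\]
By Lemma \ref{lem2.2}, the first term on the left is at least $(N-1)(\lambda-1)^2$. Hence $4(m-1)(1-\alpha)\leq C/R$, which is false for large $R$. Thus $u$ is constant.
\end{proof}

\end{document}
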